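\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MLL}{\textsf{MLL}}
\newcommand{\SMLL}{\textsf{SMLL}}
\newcommand{\SIAM}{\textsf{SIAM}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\POS}{\mathtt{POS}}
\newcommand{\INIT}{\mathtt{INIT}}
\newcommand{\FIN}{\mathtt{FIN}}
\newcommand{\ONES}{\mathtt{ONES}}
\newcommand{\BOTBOX}{\mathtt{BOTBOX}}
\newcommand{\nx}{\mathit{next}}
\newcommand{\tok}{\mathbf{T}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ps}{\mathbf{s}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Deadlock Freedom without Cut Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

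\begin{document}
\maketitle

\begin{abstract}
Dal Lago, Faggian, Hasuo and Yoshimizu proved that their synchronizing
multi-token machine, run on any \SMLL\ proof-net, terminates in a unique
final state. We give a short proof which involves no rewriting of nets.
At the end of a run, the edges which still miss a token can be oriented
so that following the arrows produces a switching cycle. In a correct
net, therefore, no token is missing anywhere. The absence of deadlocks
in the reduction of closed nets, on which the original proof rests,
becomes a corollary.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%
The Geometry of Interaction~\cite{GoI} makes it possible to execute a
proof of Linear Logic~\cite{Girard87} without modifying it: the
proof-net stays fixed, and a token travels through
it~\cite{DR99,Mackie}. In~\cite{DFHY}, Dal Lago, Faggian, Hasuo and
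Yoshimizu let many tokens travel at once and wait for each other. Their
system \SMLL\ adds synchronization links to the nets of multiplicative
linear logic (\MLL), and their machine, the \SIAM, runs on these nets.
Tokens which wait might wait forever, and the central theorem
of~\cite{DFHY} says that a variant of the Danos--Regnier acyclicity
condition~\cite{DR89} prevents this: on a correct net, every run ends in
one and the same final state.

The statement does not mention cut elimination, but its proof depends on
it. One defines a rewriting system on nets, shows that it preserves
correctness and normalizes, determines the normal forms of closed nets,
checks that each rewriting step preserves the behaviour of the machine,
and embeds an arbitrary net into a closed one. This paper shows that all
these steps can be omitted. Its contributions are the following:
\begin{itemize}
\item
  A direct proof of termination and deadlock freedom
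  \cite[Theorem~4.3]{DFHY} for all \SMLL\ nets, with cuts, nested boxes
  and arbitrary conclusions. The proof is entirely contained in
  Section~\ref{sec:proof} and relies on the definitions alone. It also
  shows that every run visits every position of the net.
\item
  A short derivation, from this theorem, of the shape of closed normal
  forms \cite[Theorem~3.9]{DFHY}. The two forms of deadlock freedom are
  thus obtained in the opposite order (Section~\ref{sec:red}).
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Waiting Tokens and Switching Cycles}
%%%%%%%%%%%%%%%%%%%%%%%%
We begin with an informal account. In a stuck machine some token has
failed to arrive, and it is natural to follow its route backwards to the
place where it is held up. There another token has failed to arrive, and
so on, until a cycle appears. The trouble is that this cycle need not be
of the kind which correctness forbids. In Figure~\ref{fig:ex}, for
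instance, the identity of type $\bot\parr 1$ is applied to an argument.
The token coming from the argument crosses the cut twice and uses both
premisses of the $\parr$ link. A switching cycle may do neither.

\begin{figure}[htbp]
\centering
\fbox{\begin{tikzpicture}[>=stealth,every node/.style={font=\small}]
\node (a) at (0,2.3) {$\ax$};
\node (p) at (0,1) {$\parr$};
\node (c) at (1.8,0) {$\cut$};
\node (t) at (3.6,1) {$\otimes$};
\node (x) at (2.5,2.3) {argument};
\node (b) at (5.1,2.3) {$\ax$};
\node (r) at (6.1,0.8) {result};
\draw[->] (a) to[out=200,in=150] node[left]{$\bot$} (p);
\draw[->,dashed] (p) to[out=30,in=-20] node[right]{$1$} (a);
\draw[->] (p) to[out=-90,in=180] node[below left]{$\bot\parr 1$} (c);
\draw[->] (c) to[out=0,in=-90] node[below right]{$1\otimes\bot$} (t);
\draw[->] (t) to node[left]{$1$} (x);
\draw[->] (b) to[out=180,in=60] node[below right]{$\bot$} (t);
\draw[->] (r) to[out=90,in=0] node[right]{$1$} (b);
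\end{tikzpicture}}
\caption{The Arrows When an Argument Never Arrives}\label{fig:ex}
\end{figure}

\paragraph{One Arrow per Edge.}
The remedy is to orient whole edges instead of single atoms. Each atom
which misses its token points towards the side from which the token
should come. When the two halves of a formula disagree, a $\otimes$
points up and a $\parr$ points down. Dual formulas then get opposite
arrows, so arrows pass through axioms and cuts. Moreover, a walk which
enters a $\parr$ by a premiss can always leave by the conclusion. In
Figure~\ref{fig:ex} the walk ignores the dashed arrow and heads for the
argument, which is the real cause of the delay.

\paragraph{Related Work.}
This way of orienting edges is borrowed from coherence semantics. If one
reads ``no arrow'', ``up'' and ``down'' as equality, strict incoherence
and strict coherence, our rules are the definitions of $\otimes$ and
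$\parr$ on coherence spaces. Walking up incoherent edges and down
coherent ones is the idea behind Girard's theorem that the results of
any two experiments of a proof-net are coherent~\cite{Girard87}; see
also Retor\'e~\cite{Retore}, who proves a converse. What we add is the
observation that the positions visited by a run supply such a labelling,
and that sync links and locked boxes fit into the walk. The reading of
correctness as deadlock freedom goes back to Asperti~\cite{Asperti}, for
a different token game on \MLL\ with Mix. Following a waiting relation
in an acyclic graph is also a standard technique for session
types~\cite{JBK}.

The proof in~\cite{DFHY} itself builds a switching path, but does so in
a normal closed net, on the way to cut elimination (Lemma~3.8 there).
The extensions of the \SIAM\ to exponentials, fixpoints and
effects~\cite{DFVY15,DFVY17} again obtain deadlock freedom with the help
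of net rewriting. Dal Lago and Zorzi~\cite{DZ} treat the type
derivations of a quantum $\lambda$-calculus without measurement. They
turn a deadlock into a cyclic token path in an \MLL\ proof, and invoke
the known fact that there are no such paths. The same fact is used by
Chardonnet, Dal Lago, Hoshino and Pistone~\cite{CDHP} in their analysis
of the deadlocks of a circuit-building machine. These two works start
from a derivation, which an \SMLL\ net need not have. We assume neither
a derivation nor the absence of cyclic token paths; the latter is a
consequence of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{\SMLL\ Nets}
%%%%%%%%%%%%%%%%%%%%%%%%
This section and Section~\ref{sec:machine} recall the definitions
of~\cite{DFHY}.

\smallskip\noindent\emph{Formulas.}
Formulas $A$, \emph{positive} formulas $P$ and \emph{negative} formulas
$N$ are given by
\[
A::=1\mid\bot\mid X\mid X^\bot\mid A\otimes A\mid A\parr A,\qquad
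P::=1\mid P\otimes P,\qquad N::=\bot\mid N\parr N.
\]
The atoms $1$ and $X$ are positive, and the atoms $\bot$ and $X^\bot$
are negative. Negation exchanges $1$ with $\bot$, $X$ with $X^\bot$ and
$\otimes$ with $\parr$, keeping the order of subformulas.

\subsection{Structures}
A \emph{structure} is a finite directed multigraph, drawn from top to
bottom, whose nodes are called \emph{links} and whose edges are typed by
formulas. Each edge is a \emph{conclusion} of the link at its upper end,
and a \emph{premiss} of the link at its lower end, if there is one.
Otherwise it is a \emph{conclusion of the structure}. The links are as
follows:
\[
\begin{array}{l|ccccccc}
 & \ax & \cut & \otimes & \parr & \one & \text{sync} & \text{box}\\ \hline
\text{premisses} & & A,A^\bot & A,B & A,B & & A_1,\dots,A_n & \\
\text{conclusions} & A,A^\bot & & A\otimes B & A\parr B & 1 & A_1,\dots,A_n & \bot,\Gamma
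\end{array}
\]
In a sync link, $n\geq 1$, each $A_i$ is positive or negative, and the
$i$-th premiss \emph{matches} the $i$-th conclusion. Positive premisses
and negative conclusions are its \emph{in-edges}; the edges matching
them are its \emph{out-edges}.

A box comes, inductively, with a \emph{content}, which is a structure
with conclusions $\Gamma$. The distinguished conclusion $\bot$ of the
box is its \emph{lock}. We call its other conclusions \emph{doors}; each
matches a conclusion of the content. We count a box as a single link, so
the links and edges \emph{of} a structure are those of its $0$-graph in
the sense of~\cite{DFHY}. To include the contents of boxes, we say ``at
any depth''.

\subsection{Correctness}
A \emph{switching cycle} is a simple undirected cycle which contains at
most one premiss of each $\parr$ link and at most one out-edge of each
sync link. A structure is a \emph{net} if it has no switching cycle and
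the contents of its boxes are nets.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The \SIAM\ and Its Runs}
%%%%%%%%%%%%%%%%%%%%%%%%
Throughout this section $R$ is a net and $M_R$ is its machine.

\subsection{The Machine}\label{sec:machine}
\paragraph{Positions.}
The finite set $\POS$ of \emph{positions} contains a pair $(e,m)$ for
each edge $e$, at any depth, and each address
$m\in\{\mathbf l,\mathbf r\}^*$ of an atom in the type of $e$. Such a
position has the sign of its atom. In addition, $\POS$ contains a
position $(e,0)$ for each lock $e$, which we regard as lying inside the
box; these form the set $\BOTBOX$. The negative and the positive
positions on the conclusions of $R$ form $\INIT$ and $\FIN$,
respectively. The positions on the conclusions of $\one$ links, at any
depth, form $\ONES$.

A token travels down from a positive position and up from a negative
one. From $\pp$, it crosses whatever lies at that end of its edge and
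arrives at a position $\nx(\pp)$. It moves:
\begin{itemize}\itemsep0pt
\item between $(e,m)$ and $(f,m)$, if $e,f$ are the two edges of an
  axiom or a cut, matching edges of a sync link, or a door and the
  matching conclusion of the content;
\item between $(e_x,m)$ and $(g,x\cdot m)$, at a $\otimes$ or $\parr$
  link with premisses $e_{\mathbf l},e_{\mathbf r}$ and conclusion $g$;
\item from $(e,\varepsilon)$ to $(e,0)$, if $e$ is a lock.
\end{itemize}
The function $\nx$ is defined exactly outside $\FIN\cup\BOTBOX$. It
takes no value in $\INIT\cup\ONES$. It is injective, because the sign of
a position tells from which end of its edge it is entered, and each
crossing can be undone in only one way.

\paragraph{States and Transitions.}
A \emph{state} is a function $\tok:\INIT\cup L\to\POS$ with
$L\subseteq\ONES$; the token which started at $\ps$ \emph{occupies}
$\tok(\ps)$. The \emph{initial} state is the identity on $\INIT$. The
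\emph{final} states are those with image $\FIN\cup B$ for some
$B\subseteq\BOTBOX$. A box with lock $e$ is \emph{unlocked} when $(e,0)$
is occupied. We call \emph{active} the net $R$ itself and the contents
of the unlocked boxes. There are three kinds of transitions:
\begin{enumerate}\itemsep0pt
\item One token moves from $\pp$ to $\nx(\pp)$, provided that it neither
  crosses a sync link nor enters a locked box through a door.
\item If all positions on the in-edges of a sync link are occupied,
  their tokens cross it together.
\item If $\ps$ is the position of a $\one$ link of an active structure
  and is not in the domain of $\tok$, a token is created by setting
  $\tok(\ps)=\ps$.
\end{enumerate}
A \emph{run} is a sequence of transitions which starts in the initial
state and cannot be extended. It \emph{visits} the positions which are
occupied in at least one of its states.

\subsection{Termination and Deadlock Freedom}\label{sec:proof}
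\begin{theorem}[Termination and Deadlock Freedom]\label{thm:main}
For every net $R$, the runs of $M_R$ are finite and all end in the same
state, which is final. Moreover, each run visits every position.
\end{theorem}

\paragraph{The Proof.}
The token which starts at $\ps\in\INIT\cup\ONES$ moves along its
\emph{trajectory} $\ps,\nx(\ps),\nx^2(\ps),\dots$ If
$\nx^i(\ps)=\nx^j(\ps')$ with $i\leq j$, then $\ps=\nx^{j-i}(\ps')$ by
injectivity. As $\ps$ is not a value of $\nx$, we get $i=j$ and
$\ps=\ps'$. So trajectories are repetition-free and pairwise disjoint.
Each transition therefore visits a new position, and runs are finite.

Fix a run, with last state $\tok$. From now on ``visited'' refers to
this run, and ``unlocked'' and ``active'' refer to $\tok$. We first
record what it means that no transition is left.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}\itemsep0pt
\item[(a)] If the move from $\pp$ to $\nx(\pp)$ crosses an $\ax$,
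  $\cut$, $\otimes$ or $\parr$ link, or a door of an unlocked box, then
  $\pp$ is visited if and only if $\nx(\pp)$ is.
\item[(b)] If all positions on the in-edges of a sync link are visited,
  so are those on its out-edges.
\item[(c)] A box whose lock is visited is unlocked.
\item[(d)] The conclusion of a $\one$ link of an active structure is
  visited.
\end{enumerate}
\end{lemma}
\begin{proof}
The position $\nx(\pp)$ can be reached only from $\pp$. Conversely, if
$\pp$ is visited and $\nx(\pp)$ is not, then $\pp$ is still occupied in
$\tok$. So a failure of (a) or (c) would leave a transition of the first
kind enabled in $\tok$. If (b) failed, the link would never have been
crossed, so all positions on its in-edges would still be occupied,
enabling a transition of the second kind. A failure of (d) would enable
one of the third kind.
\end{proof}

We now give each edge a value in $\{\circ,\up,\dn\}$ by evaluating its
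type. An atom occurrence has value $\circ$ if its position is visited.
Otherwise it has value $\up$ if it is positive and $\dn$ if it is
negative. The connectives are evaluated by the tables
\[
\begin{array}{c|ccc}
\otimes & \circ & \up & \dn\\ \hline
\circ & \circ & \up & \dn\\
\up & \up & \up & \up\\
\dn & \dn & \up & \dn
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
\parr & \circ & \up & \dn\\ \hline
\circ & \circ & \up & \dn\\
\up & \up & \up & \dn\\
\dn & \dn & \dn & \dn
\end{array}
\]
which are exchanged by reversing all arrows. We say that an edge of
value $\up$ or $\dn$ \emph{has an arrow}, and \emph{points} up or down.
An edge has no arrow exactly when all its positions are visited. It can
point up only if it has an unvisited positive position, and down only if
it has an unvisited negative one.

\begin{lemma}[Following the Arrows]\label{lem:key}
Let $S$ be an active structure none of whose conclusions points down.
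Then all positions in $S$, at any depth, are visited.
\end{lemma}
\begin{proof}
We use induction on the nesting of boxes in $S$. The induction
hypothesis gives:
\begin{quote}
$(*)$\quad If no conclusion of a box of $S$ points down, then all
positions inside the box and on its conclusions are visited.
\end{quote}
Indeed, the lock has type $\bot$ and does not point down, so it is
visited, and the box is unlocked by~(c). By~(a), each door has the same
value as the matching conclusion of the content. So the induction
hypothesis applies to the content, and the doors have no arrows either.

By $(*)$, it suffices to show that no edge of $S$ has an arrow. Call a
link of $S$ \emph{waiting} if one of its edges has an arrow. For each
waiting link we choose an \emph{exit}, an edge which points away from
it, that is, a premiss pointing up or a conclusion pointing down.
\begin{itemize}\itemsep0pt
\item A $\one$ link is never waiting, by~(d).
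\item \emph{Axiom or cut.} By~(a) and the duality of the tables, the two
  edges have opposite arrows. The exit is the one pointing away from the
  link.
\item \emph{$\otimes$ or $\parr$.} By~(a), the value of the conclusion
  is given by the table from the values of the premisses, so it is an
  arrow. If the conclusion points down, it is the exit. If it points up,
  then some premiss points up, and we take that premiss.
\item \emph{Sync.} By~(b), some in-edge has an arrow. A positive premiss
  can only point up and a negative conclusion can only point down, so we
  take this in-edge.
\item \emph{Box.} By $(*)$, some conclusion points down, and we take it.
\end{itemize}
Since no conclusion of $S$ points down, each exit leads to a link of
$S$, which is again waiting. Suppose there is a waiting link, and follow
exits from it until a link repeats. This yields a simple cycle which
follows the arrows and leaves each of its links by the exit.

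The cycle leaves each sync link by an in-edge, so it contains at most
one of its out-edges. If it enters a $\parr$ link by a premiss, this
premiss points down; by the table the conclusion then points down too,
and so is the exit. Hence the cycle contains at most one premiss of each
$\parr$ link. It is thus a switching cycle, which is impossible because
$S$ is a net.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The negative positions on the conclusions of $R$ are occupied in the
initial state, so no conclusion of $R$ points down. By
Lemma~\ref{lem:key}, every position is visited. As trajectories are
disjoint, it follows that $\tok$ is defined on all of $\INIT\cup\ONES$
and sends each $\ps$ to the last position of its trajectory. This
description of $\tok$ does not depend on the run. The last position of a
trajectory lies in $\FIN\cup\BOTBOX$, and each position in this set has
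been visited and cannot be left. So the image of $\tok$ is
$\FIN\cup\BOTBOX$, and $\tok$ is final.
\end{proof}

\subsection{Boxes with Several Contents}
To model choice, \cite[Section~4.3]{DFHY} lets a box contain several
nets with the same conclusions. The token crossing the lock $e$ picks an
index $i$ and moves to $(e,i)$, after which only the $i$-th content is
active and accessible. A \emph{slice} is an ordinary net obtained by
keeping one content in each box.

\begin{corollary}
On a net with multi-boxes, every run is finite and ends in a final
state.
\end{corollary}
\begin{proof}
As long as no lock has been crossed twice, the run takes place in one
slice, where no position is reached twice. So no lock is ever crossed
twice. Keep in each box the content picked by the run, or any content if
none is picked. A further transition in this slice would also extend the
original run. The run is therefore a run of the slice, and
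Theorem~\ref{thm:main} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{From the Machine to Normal Forms}\label{sec:red}
%%%%%%%%%%%%%%%%%%%%%%%%
A net is \emph{closed} if $\bot$ does not occur in its conclusions. We
use the machine to show that the reduction of a closed net cannot get
stuck. Of the rewriting system of \cite[Section~3.3]{DFHY} we only need
to know that a rule applies to each of the following, outside boxes:
\begin{enumerate}\itemsep0pt
\item[(R1)] a cut with a premiss which is a conclusion of an axiom or a
  negative conclusion of a sync link;
\item[(R2)] a cut between a $\otimes$ link and a $\parr$ link, or
  between a $\one$ link and a lock;
\item[(R3)] a sync link with some premiss coming from a $\otimes$ or
  $\parr$ link, or with all premisses coming from $\one$ links.
\end{enumerate}

\begin{corollary}[Closed Normal Forms]
A closed net to which no rule applies has no box, no sync link and no
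cut.
\end{corollary}
\begin{proof}
Suppose there is a box or a sync link, and take any run. By
Theorem~\ref{thm:main}, some transition unlocks a box or crosses a sync
link. Let $t$ be the first one, and consider a token moved by $t$. Its
atom is $1$ or $\bot$. Since moves preserve atoms up to negation and the
net is closed, the token was created by a $\one$ link, necessarily
outside all boxes. It then descended through zero or more $\otimes$ and
$\parr$ links, to a premiss $e$ of a cut or of a sync link.

Suppose that $e$ is a premiss of a cut. The other premiss $f$ has the
dual type, which contains $\bot$, so $f$ does not come from a $\one$
link. By (R1), it does not come from an axiom or a sync link. Since $e$
comes from a $\one$, $\otimes$ or $\parr$ link, (R2) shows that $f$ is
not a lock and does not come from a $\parr$ or $\otimes$ link. So $f$ is
a door. All boxes are locked before $t$, so the token is held at $f$ and
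cannot be moved by $t$, a contradiction.

Hence $e$ is a premiss of a sync link, and $t$ is the crossing of this
link. By (R3), $e$ comes from a $\one$ link. This holds for every token
moved by $t$, so all in-edges of the sync link are premisses coming from
$\one$ links. The link then has no other premisses, contradicting (R3).

Finally, without boxes and sync links, every cut falls under (R1) or
(R2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%
\paragraph{Safe Formulas.}
The conclusions of~\cite{DFHY} ask for a class of formulas, beyond the
positive and negative ones, on which it is safe to synchronize. The
proof of Theorem~\ref{thm:main} uses a single property of the type of a
sync edge: all its atoms have the same sign. The theorem therefore holds,
with the same proof, if sync links may act on any such formula, for
instance $1\parr 1$ or $X^\bot\otimes\bot$, with in-edges and out-edges
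determined by that sign. When signs are mixed the theorem can fail, as
the example $\bot\parr 1$ in~\cite{DFHY} shows.

\paragraph{The Machine and Rewriting.}
This extension concerns the machine only. Take two axioms with
conclusions $\bot,1$, join the two $\bot$ by a $\otimes$ and the two $1$
by a $\parr$, and place a unary sync link below $1\parr 1$. The result
is correct, but commuting the sync link with the $\parr$ creates a
switching cycle through its two in-edges. The direct argument thus
applies even where rewriting does not preserve correctness.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%
Deadlock freedom of the \SIAM\ follows from one walk in the unreduced
net, and the two clauses in the definition of a switching cycle are the
two things one has to check about that walk. The other results
of~\cite{DFHY}, such as strong normalization and the invariance of the
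machine under reduction, are neither used nor reproved here. Our
argument depends on there being finitely many positions, each meant to
be visited once. We leave open whether it can be adapted to the
exponentials and fixpoints of~\cite{DFVY15}.

\end{document}
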